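\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[top=1.2in,bottom=1.4in,left=1.4in,right=1.4in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\diam}{diam}

\title{Anosov diffeomorphisms have no expanding attractors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
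We prove that every attractor of a (topologically) Anosov diffeomorphism contains a nontrivial stable continuum, and so is not an expanding attractor. In codimension one this is Newhouse's transitivity theorem. We also show that an expansive, dynamically coherent, partially hyperbolic diffeomorphism with one-dimensional center is topologically Anosov if its center-stable holonomy is bounded on an attractor with expanding center. This rules out, in every dimension, coherent Franks--Robinson examples built on a toral solenoid.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

Whether every Anosov diffeomorphism is transitive has been an open problem since Smale's survey \cite{S}. The answer is positive in codimension one (\cite{N}, see also \cite{H2}), on infranilmanifolds (\cite{F}, \cite{Ma}), and under conditions on the rates of contraction and expansion (\cite{B}, \cite{C}).

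Two neighboring problems have negative answers, and both counterexamples are obtained by gluing an expanding attractor to a contracting repeller. In this way Franks and Williams \cite{FW} built a nontransitive Anosov flow, and Franks and Robinson \cite{FR} a quasi-Anosov diffeomorphism that is not Anosov. Sambarino and Vieitez \cite{SV} conjectured that an expansive partially hyperbolic diffeomorphism with one-dimensional center is always topologically Anosov. Assuming dynamical coherence, they proved this in several cases, among them the case where a strong bundle is one-dimensional, which relies on Hiraide's proof of Newhouse's theorem. They asked whether a gluing of Franks--Robinson type gives a counterexample in dimension five or more.

In this paper we find two obstructions to such gluings that hold in every dimension and codimension and need no condition on the rates. Each is a condition on the attractor alone. We first fix the terminology.

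Throughout, $M$ is a closed connected manifold of positive dimension. An \textit{attractor} of a homeomorphism $f:M\to M$ is a nonempty set $A=\bigcap_{n\ge 0}f^n(U)$, where $U$ is open and $f(\overline U)\subset U$. We do not require it to be transitive. A \textit{repeller} is an attractor of $f^{-1}$. A hyperbolic attractor is \textit{expanding} \cite{W} if its topological dimension equals the dimension of its unstable manifolds. A \textit{contracting repeller} is an expanding attractor of $f^{-1}$.

Following \cite{AH}, a homeomorphism is \textit{topologically Anosov} if it is expansive and has the pseudo orbit tracing property (POTP). Anosov diffeomorphisms are of this kind. For the maps studied in \cite{SV}, this notion agrees with the one used there \cite[Corollary 2.14]{SV}. A continuum is \textit{nontrivial} if it has more than one point. Our main result is the following.

\begin{theorem}\label{t.main}
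Let $f:M\to M$ be a topologically Anosov homeomorphism. Then every attractor of $f$ contains a nontrivial continuum that lies in a local stable set.
\end{theorem}

\begin{corollary}\label{c.dim}
Let $f:M\to M$ be an Anosov diffeomorphism with splitting $E^s\oplus E^u$. Then:
\begin{enumerate}
\item Every attractor has topological dimension at least $\dim E^u+1$, and every repeller at least $\dim E^s+1$. In particular, $f$ has no expanding attractor and no contracting repeller.
\item \textup{(Newhouse)} If $\dim E^s=1$, then $f$ is transitive.
\item If $\dim E^s=2$, then either $f$ is transitive or all its transitive attractors have dimension $\dim M-1$.
\end{enumerate}
\end{corollary}

So the Franks--Williams construction has no counterpart for diffeomorphisms, whatever the expanding attractor, the remaining basic sets and the gluing maps. The earlier obstructions of this kind that we know concern attractors of codimension one (\cite{N}, \cite{GZ}), and they rely on the fact that such attractors locally separate the manifold. In higher codimension expanding attractors are plentiful and need not be algebraic \cite{FJ}. Structurally stable diffeomorphisms of $\T^n$ can have them in every dimension from $1$ to $n-1$ \cite{MZ}.

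\vskip 5pt
We turn to partial hyperbolicity. A diffeomorphism $f$ is \textit{partially hyperbolic} if it has a dominated splitting $TM=E^{ss}\oplus E^c\oplus E^{uu}$ with $E^{ss}$ uniformly contracted and $E^{uu}$ uniformly expanded. We allow $E^c=\{0\}$. The strong bundles are tangent to invariant foliations $\cW^{ss}$ and $\cW^{uu}$. We call $f$ \textit{dynamically coherent} if there are also invariant foliations $\cW^{cs}$ and $\cW^{cu}$ tangent to $E^{cs}=E^{ss}\oplus E^c$ and $E^{cu}=E^c\oplus E^{uu}$. They intersect in the center foliation $\cW^c$.

Let $d_u$ be the Riemannian distance inside the leaves of $\cW^{uu}$. For a path $\gamma$ in such a leaf, put $|\gamma|=\max_t d_u(\gamma(0),\gamma(t))$. A \textit{$cs$-holonomy} is a homeomorphism between open subsets of two leaves of $\cW^{uu}$ that coincides, near each point $x$ of its domain, with the holonomy of $\cW^{cs}$ along some path in $\cW^{cs}(x)$.

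\begin{definition}\label{d.bounded}
Let $A$ be a compact invariant set saturated by $\cW^{uu}$. We say that $\cW^{cs}$ has \textit{bounded holonomy on $A$} if there are $\delta_0,C_0>0$ such that
$$|\gamma|\le\delta_0\ \Longrightarrow\ |h\circ\gamma|\le C_0$$
for every $cs$-holonomy $h$ with domain and range in $A$ and every path $\gamma$ in the domain of $h$.
\end{definition}

This is a condition on the holonomies that happen to be defined. It does not ask that they can be extended.

\begin{theorem}\label{t.hol}
Let $f:M\to M$ be a dynamically coherent partially hyperbolic diffeomorphism, with center of any dimension. Let $A$ be a nonempty compact invariant set saturated by $\cW^{uu}$. If $\cW^{cs}$ has bounded holonomy on $A$, then every center-stable leaf meets $A$.
\end{theorem}

The time-one map of the Franks--Williams flow shows that the hypothesis on the holonomy cannot be dropped.

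\begin{corollary}\label{c.sv}
Let $f:M\to M$ be an expansive, dynamically coherent, partially hyperbolic diffeomorphism with one-dimensional center. Let $A$ be a nonempty compact invariant set saturated by $\cW^{cu}$, whose center arcs shrink to zero length under backward iteration. If $\cW^{cs}$ has bounded holonomy on $A$, then $f$ is topologically Anosov.
\end{corollary}

By \cite[Section 2]{SV}, every dynamically coherent counterexample to the conjecture has such a set $A$. Thus the only additional assumption is the bound on the holonomy.

For attractors given by linear maps of tori this bound can be checked. Let $L$ be a nonsingular integer $d\times d$ matrix with no eigenvalue of modulus one. It acts as an automorphism of the compact group
$$G_L=\{(z_0,z_1,\dots): z_i\in\T^d,\ Lz_{i+1}=z_i\}.$$
An attractor $A$ is a \textit{toral solenoid} (compare \cite{Br}) if $f|_A$ is topologically conjugate to one of these automorphisms. This includes Anosov tori, Smale--Williams solenoids of any dimension, and their products.

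\begin{corollary}\label{c.fr}
The following hold in every dimension:
\begin{enumerate}
\item If an attractor $A$ of an Anosov diffeomorphism of $M$ is a toral solenoid, then $A=M$.
\item Let $f$ be an expansive, dynamically coherent, partially hyperbolic diffeomorphism with one-dimensional center. Suppose that $\Omega(f)$ is the disjoint union of a transitive hyperbolic attractor $A$ and a transitive hyperbolic repeller $R$. Then $A$ is not a toral solenoid.
\end{enumerate}
\end{corollary}

The second item is a negative answer to \cite[Question 1.5]{SV} for coherent examples built on a toral solenoid, with an arbitrary repeller.

We do not settle Smale's problem, nor the conjecture of Sambarino and Vieitez in full. In particular, our proof of Theorem \ref{t.main} does not carry over to the partially hyperbolic setting (see Remark \ref{r.flows}), and we leave open the following.

\begin{question}
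Can an expansive partially hyperbolic diffeomorphism with one-dimensional center have an expanding attractor with unstable bundle $E^{cu}$?
\end{question}

The proof of Theorem \ref{t.main} borrows from Ma\~n\'e \cite{M} and Kato \cite{K} the use of compactness to make continua grow in a uniform number of steps. Here the growth comes from holonomy instead of iteration. The proof of Theorem \ref{t.hol} compares the size of a holonomy domain with the distance to its boundary, in the spirit of Fried's work on similarity manifolds \cite{Fr}. The set $D$ used there is a dynamical version of a John domain.

\section{Proof of Theorem \ref{t.main} and Corollary \ref{c.dim}}\label{s.main}

In this section $f$ is a topologically Anosov homeomorphism and $A=\bigcap_{n\ge0}f^n(U)$ is an attractor. The theorem will be deduced from Proposition \ref{p.slides}, whose proof is postponed to Section \ref{s.prop}.

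By a theorem of Fathi \cite[Theorem 5.1]{Fa}, expansiveness gives a metric $d$ compatible with the topology of $M$, and constants $0<\lambda<1$ and $c>0$, such that
$$\max\{d(f(x),f(y)),\,d(f^{-1}(x),f^{-1}(y))\}\ge\lambda^{-1}d(x,y)\quad\mbox{ if } d(x,y)\le c.$$
We work with this metric and write
$$W^s_\varepsilon(x)=\{y: d(f^n(x),f^n(y))\le\varepsilon\mbox{ for all }n\ge0\}.$$
The set $W^u_\varepsilon(x)$ is defined in the same way with $n\le0$. We have
\begin{equation}\label{e.hyp}
\begin{aligned}
y\in W^s_c(x)&\ \Longrightarrow\ d(f(x),f(y))\le\lambda\, d(x,y),\\
y\in W^u_c(x)&\ \Longrightarrow\ d(f^{-1}(x),f^{-1}(y))\le\lambda\, d(x,y).
\end{aligned}
\end{equation}
Indeed, let $y\in W^s_c(x)$ and $d_n=d(f^n(x),f^n(y))$. If $d_1>\lambda d_0$, then by induction $d_{n+1}\ge\lambda^{-1}d_n$ for all $n\ge1$, which is impossible. The second implication is symmetric.

Put $\eta=c/3$. By the POTP there is $\delta>0$ such that $W^u_\eta(x)$ meets $W^s_\eta(p)$ whenever $d(x,p)<\delta$. By \eqref{e.hyp} the intersection is a single point, which we denote by $[x,p]$. By uniqueness and compactness, it depends continuously on $(x,p)$.

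\begin{definition}\label{d.slide}
A \textit{stable continuum} is a nonempty compact connected set $K$ with $\diam f^n(K)\le2\eta$ for all $n\ge0$. If $K$ lies in the open ball $B(p,\delta)$, the set $\{[x,p]:x\in K\}$ is called a \textit{slide} of $K$.
\end{definition}

A slide lies in $W^s_\eta(p)$, so it is again a stable continuum. The same is true of $f(K)$. Iteration shrinks stable continua, while slides may enlarge them. The next proposition says that a bounded number of slides per iterate cannot compensate for the contraction, however large the bound is.

\begin{proposition}\label{p.slides}
Let $N\ge0$ and let $K_0,K_1,\dots$ be stable continua such that, for each $n\ge1$, $K_n$ is obtained from $f(K_{n-1})$ by at most $N$ successive slides. Then $\diam K_n\to0$.
\end{proposition}

Let $R$ be the set of points whose forward orbit never enters $U$. It is compact, invariant and disjoint from $A$, and it may be empty.

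\begin{lemma}\label{l.basic}
The sets $A$ and $R$ have the following properties:
\begin{enumerate}
\item $W^u_c(x)\subset A$ for $x\in A$, and $W^s_c(x)\subset R$ for $x\in R$.
\item If $x\notin A$ and $\varepsilon>0$, there are points $x=p_0,p_1,\dots,p_m$ with $p_m\in R$ and $p_{i+1}\in W^u_\varepsilon(p_i)$ for $0\le i<m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $x\in A$ and $y\in W^u_c(x)$, then $f^{-n}(y)\in U$ for all large $n$, so $y\in A$. The forward orbit of a point outside $R$ converges to $A$, so it cannot be asymptotic to an orbit in $R$. This proves the first item.

Let $x\notin A$. Then $f^{-n}(x)\notin U$ for all large $n$, so the $\alpha$-limit set of $x$ lies in $R$. Since $M$ is locally path connected, there are $k\ge0$ and a path $\tau$ that joins $y=f^{-k}(x)$ to a point $r\in R$ inside $B(y,\delta)$. The path $\gamma(t)=[y,\tau(t)]$ lies in $W^u_\eta(y)$. It starts at $y$ and ends at $[y,r]$, which belongs to $R$ by the first item.

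If $|t-t'|$ is small, then $d(f^i(\gamma(t)),f^i(\gamma(t')))\le\varepsilon$ for $0\le i\le k$. Since $\gamma(t')\in W^u_{2\eta}(\gamma(t))$, the same holds for $i<0$ by \eqref{e.hyp}. Hence a fine subdivision of $f^k\circ\gamma$ gives the points $p_i$.
\end{proof}

By the first item, if a stable continuum meets $A$ then so do its slides.

We say that a stable continuum $K$ is \textit{$\varepsilon$-confined} if $K$ itself, and every continuum obtained from it by finitely many successive slides, has diameter at most $\varepsilon$.

\begin{lemma}\label{l.confined}
For every $\varepsilon>0$ there is a nontrivial $\varepsilon$-confined stable continuum that meets $A$.
\end{lemma}

\begin{proof}
Suppose not. Then every nontrivial stable continuum meeting $A$ can be turned into one of diameter greater than $\varepsilon$ by finitely many slides (possibly none).

Choose $\varepsilon_1>0$ such that $d(x,y)>\varepsilon$ implies $d(f(x),f(y))\ge\varepsilon_1$. Let $\cK$ be the family of stable continua that meet $A$ and have diameter at least $\varepsilon_1$. It is compact in the Hausdorff topology. Given $K\in\cK$, choose points $p_1,\dots,p_m$ such that the corresponding slides are successively defined and produce a continuum of diameter greater than $\varepsilon$. These are open conditions, so the same points work for all members of $\cK$ near $K$. Hence there is $N$ such that every member of $\cK$ reaches diameter greater than $\varepsilon$ after at most $N$ slides.

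For an expansive homeomorphism of a nontrivial locally connected continuum, every point $x$ belongs to a nontrivial continuum contained in $W^s_\eta(x)$ (see \cite{H1}). Take such a continuum through a point of $A$. After sliding it, we get a stable continuum $K_0$ that meets $A$ and has $\diam K_0>\varepsilon$.

Suppose that $K_{n-1}$ is a stable continuum that meets $A$ and has diameter greater than $\varepsilon$. Then $f(K_{n-1})\in\cK$, so at most $N$ slides turn $f(K_{n-1})$ into a stable continuum $K_n$ with the same two properties. The sequence obtained in this way contradicts Proposition \ref{p.slides}.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t.main}:}
Take $0<\varepsilon<\min\{\eta,\delta/2\}$, and also $\varepsilon<d(A,R)$ if $R\ne\emptyset$. Let $K$ be given by Lemma \ref{l.confined}. We show that $K\subset A$.

Otherwise take $x\in K\setminus A$, and let $x=p_0,\dots,p_m\in R$ be as in Lemma \ref{l.basic}. We claim that each $p_i$ belongs to an $\varepsilon$-confined stable continuum that meets $A$. This is true for $i=0$. Suppose that $K'$ is such a continuum through $p_i$. Its points are within $2\varepsilon<\delta$ of $p_{i+1}$, so the slide $\{[y,p_{i+1}]:y\in K'\}$ is defined. This slide is $\varepsilon$-confined, meets $A$, and contains $[p_i,p_{i+1}]=p_{i+1}$. The claim follows.

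For $i=m$ the claim gives $d(A,R)\le\varepsilon$, a contradiction. \qed

\vskip 5pt
\noindent\textbf{Proof of Corollary \ref{c.dim}:}
Let $u=\dim E^u$ and let $K\subset A$ be given by Theorem \ref{t.main}. Replacing $K$ by a forward iterate, we may assume that it lies in an arbitrarily small local stable manifold. Since $A$ is a union of unstable manifolds, the local product structure embeds $K\times[0,1]^u$ in $A$. For a compact metric space $X$ one has $\dim(X\times[0,1])=\dim X+1$ (a theorem of Hurewicz, see \cite[Chapter III]{HW}). Therefore
$$\dim A\ge\dim K+u\ge u+1.$$
Applying this to $f^{-1}$ as well gives the first item.

By the spectral decomposition, $f$ has a transitive attractor. Let $A$ be any of them, and suppose that $\dim A=\dim M$. Then $A$ has nonempty interior \cite[Chapter IV]{HW}, and the interior contains a periodic point. The stable manifold of its orbit lies in $A$ and is dense in $A$. Hence $A$ is saturated by both foliations, so it is open and $A=M$. Consequently, if $f$ is not transitive then
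$$u+1\le\dim A\le\dim M-1,$$
which gives the other two items. \qed

\section{Proof of Theorem \ref{t.hol} and Corollaries \ref{c.sv} and \ref{c.fr}}\label{s.hol}

Let $f$ and $A$ be as in Theorem \ref{t.hol}. We write $B_u(x,r)$ for the open $d_u$-ball, and we fix $0<\lambda<1<\mu$ with
$$\lambda^{-1}\|v\|\le\|Df\,v\|\le\mu\|v\|\quad\mbox{ for all }v\in E^{uu}.$$
The class of $cs$-holonomies is closed under restriction to open sets, inversion, composition and conjugation by $f$. We will use the following property:
\begin{itemize}
\item[($*$)] For every $r>0$ there is $\theta>0$ such that, if $y$ is joined to $x$ by a path of length less than $\theta$ in $\cW^{cs}(x)$, then some $cs$-holonomy defined on $B_u(x,r)$ takes $x$ to $y$.
\end{itemize}
For small $r$ this is the local product structure of $\cW^{cs}$ and $\cW^{uu}$. The general case follows by conjugating with a power of $f$.

Let $O$ be the union of the center-stable leaves that meet $A$. It is invariant, and it is open because $A$ is saturated by $\cW^{uu}$. We first extend the bound on the holonomy to compact subsets of $O$.

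\begin{lemma}\label{l.equi}
For every compact set $Q\subset O$ and every $\varepsilon>0$ there is $\delta>0$ with the following property. If $h$ is a $cs$-holonomy and $\gamma$ is a path in its domain with $\gamma(0)\in Q$, $h(\gamma(0))\in Q$ and $|\gamma|\le\delta$, then $|h\circ\gamma|\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose first that $Q=A$. If $|\gamma|\le\mu^{-k}\delta_0$, we apply Definition \ref{d.bounded} to $f^k\circ h\circ f^{-k}$ and $f^k\circ\gamma$ and get $|h\circ\gamma|\le\lambda^kC_0$. This settles that case.

Now let $Q$ be arbitrary. For $p\in Q$, choose a $cs$-holonomy $g$ from a neighborhood of $p$ in $\cW^{uu}(p)$ into $A$. For $x$ in a small compact neighborhood of $p$, project a closed $d_u$-ball of fixed small radius around $x$ to $\cW^{uu}(p)$ along center-stable plaques, and then apply $g$. These maps are injective and depend continuously on $x$.

Covering $Q$ by finitely many such neighborhoods, we find $r>0$ and, for each $x\in Q$, a $cs$-holonomy $g_x:B_u(x,r)\to A$. By compactness, $d_u(x,y)$ is small if and only if $d_u(g_x(x),g_x(y))$ is small, uniformly in $x\in Q$ and $y\in B_u(x,r)$.

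We may assume that $\varepsilon<r$. Choose $\varepsilon'>0$ such that $d_u(x,y)=\varepsilon$ implies $d_u(g_x(x),g_x(y))>\varepsilon'$. Let $\delta'$ correspond to $\varepsilon'$ in the case $Q=A$. Choose $\delta<r$ such that $d_u(x,y)\le\delta$ implies $d_u(g_x(x),g_x(y))\le\delta'$.

Suppose that $h$ and $\gamma$ are as in the statement and $|h\circ\gamma|>\varepsilon$. Put $x=\gamma(0)$ and $x'=h(x)$, and stop $\gamma$ at the first time when $h\circ\gamma$ is at distance $\varepsilon$ from $x'$. The $cs$-holonomy $g_{x'}\circ h\circ g_x^{-1}$ has domain and range in $A$, and it takes $g_x\circ\gamma$ to $g_{x'}\circ h\circ\gamma$. But $|g_x\circ\gamma|\le\delta'$ and $|g_{x'}\circ h\circ\gamma|>\varepsilon'$, a contradiction.
\end{proof}

The next lemma says that a holonomy defined on a ball of definite size cannot send the center of the ball close to the boundary of $O$.

\begin{lemma}\label{l.depth}
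There is a compact set $Q$ with $A\subset Q\subset O$ such that $h(a)\in Q$ for every $a\in A$ and every $cs$-holonomy $h$ defined on $B_u(a,1)$.
\end{lemma}

\begin{proof}
We may assume that $R=M\setminus O$ is nonempty. It is compact, invariant and saturated by $\cW^{cs}$. Let $\rho(x)\in[0,\infty]$ be the $d_u$-distance from $x$ to $R\cap\cW^{uu}(x)$. Then $\rho>0$ on $O$, $\rho=\infty$ on $A$, and
$$\lambda^{-1}\rho\le\rho\circ f\le\mu\rho.$$
For $t>0$, the set $\{\rho<t\}$ is a neighborhood of $R$ by the local product structure. So the closure $Q_t$ of $\{\rho\ge t\}$ is a compact subset of $O$ that contains $A$. Let $\delta$ be given by Lemma \ref{l.equi} for $Q_{1/2}$ and $\varepsilon=1$. Put $m=\lceil\mu/\delta\rceil$ and choose $\ell\ge1$ with
$$\frac{m\lambda^{\ell}}{1-\lambda}\le\frac12.$$
We will show that $\rho(h(a))\ge\mu^{-\ell}$, so that $Q=Q_{\mu^{-\ell}}$ works. Suppose instead that $x_0=h(a)$ satisfies $\rho(x_0)<\mu^{-\ell}$.

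We build a path that starts at $x_0$ and approaches $R$. Given $x_i$ with $0<\rho(x_i)<1$, let $k_i$ be the least integer with $\rho(f^{k_i}(x_i))\ge1$. Then $\rho(f^{k_i}(x_i))<\mu$. Follow a shortest path in the strong unstable leaf from $f^{k_i}(x_i)$ to $R$, and stop when $\rho=1/2$. This gives a path $\beta_i$ in $Q_{1/2}$ of length less than $\mu$. Let $x_{i+1}$ be the endpoint of $f^{-k_i}\circ\beta_i$. Since $\rho(f^{k_i}(x_{i+1}))=1/2$, the construction can be repeated, and
$$\ell<k_0<k_1<\cdots,\qquad \rho(x_i)\to0.$$
Let $\alpha:[0,\infty)\to\cW^{uu}(x_0)$ be the concatenation of the paths $f^{-k_i}\circ\beta_i$.

Let $[0,T)$ be the maximal initial interval on which $\alpha$ stays in $h(B_u(a,1))$, which is an open subset of the leaf. The $cs$-holonomy $f^{k_i}\circ h^{-1}\circ f^{-k_i}$ takes the part of $\beta_i$ run before time $T$ into $A$. Cut this part into at most $m$ pieces of length at most $\delta$. By Lemma \ref{l.equi}, its image stays within distance $m$ of its initial point. Applying $f^{-k_i}$ and adding up, we get
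$$d_u\big(a,h^{-1}(\alpha(t))\big)\le\sum_{i\ge0}m\lambda^{k_i}\le\frac12\qquad\mbox{ for }t<T.$$
So $\alpha([0,T))$ lies in the compact set $h\big(\overline{B_u(a,1/2)}\big)\subset h(B_u(a,1))$, and therefore $T=\infty$. This compact set then contains all the points $x_i$, so it meets $R$. That is impossible, because the range of $h$ lies in $O$.
\end{proof}

Fix $a\in A$ and define subsets of $\cW^{uu}(a)$ by
$$D_0=\{a\},\qquad D_{k+1}=\{y: d_u(f^k(y),f^k(D_k))<1\},\qquad D=\bigcup_{k\ge0}D_k.$$
The sets $D_k$ increase, $D_1=B_u(a,1)$, and $D$ is open in the leaf. The reason for this definition is that
\begin{equation}\label{e.john}
B_u(z,1)\subset f^k(D)\quad\mbox{ for every }k\ge0\mbox{ and }z\in f^k(D_k).
\end{equation}

\begin{lemma}\label{l.john}
There is $r>0$ such that $h(D)\subset B_u(h(a),r)$ for every $cs$-holonomy $h$ defined on $D$.
\end{lemma}

\begin{proof}
Let $Q$ be as in Lemma \ref{l.depth}. Let $\delta$ be given by Lemma \ref{l.equi} for $Q$ and $\varepsilon=1$, and put $m=\lceil\mu/\delta\rceil$.

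Let $y\in D_{k+1}$. There are $x\in D_k$ and a path of length less than one from $f^k(x)$ to $f^k(y)$ in their strong unstable leaf. This path lies in $f^k(D_{k+1})$. Its image $\gamma$ under $f$ has length less than $\mu$ and lies in $f^{k+1}(D_{k+1})$.

By \eqref{e.john}, the $cs$-holonomy $g=f^{k+1}\circ h\circ f^{-k-1}$ is defined on the unit ball around each point of $\gamma$. By Lemma \ref{l.depth}, both $\gamma$ and $g\circ\gamma$ lie in $Q$. Cutting $\gamma$ into at most $m$ pieces of length at most $\delta$, we see that the endpoints of $g\circ\gamma$ are at distance at most $m$. Hence
$$d_u(h(x),h(y))\le m\lambda^{k+1}.$$
By induction on $k$, the lemma holds with $r=m/(1-\lambda)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{t.hol}:}
Let $Y\subset\cW^{cs}(a)$ be the set of points $h(a)$, where $h$ ranges over the $cs$-holonomies defined on $D$. It contains $a$. Let $r$ be as in Lemma \ref{l.john} and let $\theta$ be given by ($*$).

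If $h$ is defined on $D$, then $h|_D$ can be composed with any $cs$-holonomy defined on $B_u(h(a),r)$, and the composition is again defined on all of $D$. So $Y$ contains the $\theta$-neighborhood, inside the leaf, of each of its points. It follows that $Y=\cW^{cs}(a)$.

Since $B_u(a,1)\subset D$, Lemma \ref{l.depth} gives $\cW^{cs}(a)\subset Q$. The point $a\in A$ was arbitrary, so $O=Q$. Thus $O$ is open, closed and nonempty, and $O=M$. \qed

\vskip 5pt
\noindent\textbf{Proof of Corollary \ref{c.sv}:}
As in \cite{SV}, let $\cA^+$ (respectively $\cA^-$) be the set of points interior to a center arc whose forward (respectively backward) iterates have bounded length. We use three facts from \cite[Lemma 2.2, Corollary 2.4 and Lemma 2.5]{SV}:
\begin{itemize}
\item $\cA^+\cap\cA^-=\emptyset$.
\item If $\cA^+=\emptyset$, then $f$ is topologically Anosov.
\item If $\cA^+\ne\emptyset$, then it contains a nonempty set $\cR$ saturated by $\cW^{cs}$.
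\end{itemize}
By hypothesis $A\subset\cA^-$, and by Theorem \ref{t.hol} every center-stable leaf meets $A$. So no center-stable leaf lies in $\cA^+$. Hence $\cA^+=\emptyset$ and $f$ is topologically Anosov. \qed

\vskip 5pt
For the last corollary we need to bound the holonomy of a toral solenoid. The point is that its center foliation is forced to be linear.

\begin{lemma}\label{l.solenoid}
Let $f$ be a dynamically coherent partially hyperbolic diffeomorphism, and let $A$ be a hyperbolic attractor with unstable bundle $E^{cu}$. Suppose that $A$ is a toral solenoid and that its basin is saturated by $\cW^{cs}$. Then $\cW^{cs}$ has bounded holonomy on $A$.
\end{lemma}

\begin{proof}
Short curves tangent to $E^{cu}$ that start in $A$ are contracted by backward iteration. So the leaves of $\cW^{cu}$ through points of $A$ are the unstable manifolds of $A$.

Identify $(A,f)$ with $(G_L,L)$. Let $E^+\subset\R^d$ be the expanding subspace of $L$, and let $\iota:E^+\to G_L$ be the injective homomorphism $\iota(v)=(L^{-i}v \bmod\Z^d)_{i\ge0}$. The unstable set of $a$ is $a+\iota(E^+)$. Its stable set is $a+\Sigma$, where $\Sigma=\{g: L^ng\to0\}$. The subgroup $\Sigma$ is dense, as stable sets are dense in any topologically mixing hyperbolic attractor.

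A conjugacy respects the local product structure. Therefore the strong stable holonomy between nearby $cu$-plaques of $A$ is the restriction of a translation of $G_L$. Conversely, if the forward orbit of $g\in\Sigma$ stays close enough to $0$, the translation by $g$ is such a holonomy near every point.

\vskip 5pt
\noindent\textit{Claim: There is an $L$-invariant subspace $E^0\subset E^+$ such that $\cW^c(a)=a+\iota(E^0)$ for all $a\in A$.}

Let $\Gamma$ be the subgroup of those $g\in G_L$ whose translation permutes the center leaves of $A$. It is invariant under $L$ and $L^{-1}$. It is closed, because a limit of small connected subsets of center plaques lies in a center plaque. The leaves of $\cW^{cs}$ are saturated by $\cW^{ss}$, so strong stable holonomies between $cu$-plaques preserve $\cW^c$. Hence $\Gamma$ contains $\Sigma$, and so $\Gamma=G_L$.

It follows that $E^0=\iota^{-1}(\cW^c(0))$ is an $L$-invariant, path connected subgroup of $E^+$. A path connected subgroup of a finite dimensional real vector space is a linear subspace \cite{Y}. This proves the claim.

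\vskip 5pt
Let $V=E^+/E^0$, with any norm, and let $\bar L$ be the map induced by $L$ on $V$. For $a\in A$ define $q_a:\cW^{cu}(a)\to V$ by $q_a(a+\iota(v))=v+E^0$. Two points near $a$ in this leaf with the same image are joined by a small path in a center leaf. So $q_a$ is injective on a $d_u$-ball around $a$, whose radius can be taken independent of $a$.

On a small neighborhood of $a$ in $M$, let $\psi_a$ be the projection to the $cu$-plaque of $a$ along $\cW^{ss}$, followed by $q_a$. The map $\psi_a$ is constant on center-stable plaques. Since the strong stable holonomies are translations, $\psi_a-\psi_b$ and $\psi_b\circ f-\bar L\circ\psi_a$ are locally constant where they are defined.

Restrict the maps $\psi_a$ to a forward invariant neighborhood of $A$ covered by their domains. The domains of the maps $\bar L^{-k}\circ\psi_a\circ f^k$, with $k\ge0$ and $a\in A$, then cover the basin. These maps are locally constant along $\cW^{cs}$, and any two of them differ by a locally constant function.

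Let $h$ be a $cs$-holonomy with domain and range in $A$. The center-stable paths that define it stay in the basin, so $h$ is locally a translation in these coordinates. Thus, for every path $\gamma$ in its domain starting at a point $a$,
\begin{equation}\label{e.transl}
q_{h(a)}\circ h\circ\gamma=q_a\circ\gamma.
\end{equation}
Fix a small $C_0>0$. By injectivity and the compactness of $A$, there is $\kappa>0$ such that $\|q_a(y)\|\ge\kappa$ whenever $a\in A$ and $d_u(a,y)=C_0$. There is also $\delta_0>0$ such that $\|q_a(y)\|<\kappa$ whenever $a\in A$ and $d_u(a,y)\le\delta_0$. By \eqref{e.transl}, if $|\gamma|\le\delta_0$ then $h\circ\gamma$ never reaches distance $C_0$ from its initial point.
\end{proof}

\noindent\textbf{Proof of Corollary \ref{c.fr}:}
For the first item, regard $f$ as partially hyperbolic with $E^c=\{0\}$. The basin of $A$ is saturated by stable leaves, so Lemma \ref{l.solenoid} and Theorem \ref{t.hol} apply. Hence the basin is all of $M$. By compactness, $M=f^n(M)$ lies in any given neighborhood of $A$ for large $n$, and so $A=M$.

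For the second item, suppose that $A$ is a toral solenoid. The basin of $A$ is $M\setminus R$, and the basin of $R$ for $f^{-1}$ is $M\setminus A$. On each of $A$ and $R$, the bundle $E^c$ is either uniformly expanded or uniformly contracted. There are three cases.

\noindent\textbullet\; The behavior is the same on $A$ and on $R$. Then it is uniform on $\Omega(f)$, and hence on $M$. So $f$ is Anosov, and the first item gives $A=M$, which is absurd.

\noindent\textbullet\; $E^c$ is contracted on $A$ and expanded on $R$. Then $\sup_{n\in\Z}\|Df^n|_{E^c}\|$ is bounded on compact subsets of $M\setminus(A\cup R)$. A sufficiently short center arc in this open set contradicts expansiveness.

\noindent\textbullet\; $E^c$ is expanded on $A$ and contracted on $R$. Then the center-stable leaves through points of $R$ are the stable manifolds of $R$, and they lie in $R$. So the basin $M\setminus R$ is saturated by $\cW^{cs}$. By Lemma \ref{l.solenoid} and Theorem \ref{t.hol}, every center-stable leaf meets $A$. This is false for the leaves contained in $R$. \qed

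\section{Proof of Proposition \ref{p.slides}}\label{s.prop}

We return to the metric and the notation of Section \ref{s.main}. The idea is to pull all the continua back to time zero, where the slides become summable.

List, in order, all the stable continua that appear in the process as $L_0=K_0,L_1,L_2,\dots$. Thus each $L_{j+1}$ is either $f(L_j)$ or a slide of $L_j$, and the $K_n$ form a subsequence. Let $n_j$ be the number of times that $f$ has been applied on the way from $L_0$ to $L_j$. Then $n_j\to\infty$, and at most $N$ slides take place at each value of $n_j$.

For $x\in K_0$, let $x_j\in L_j$ be its image after $j$ steps. The map $x\mapsto x_j$ is continuous and onto. Define
$$\varphi_j:K_0\to M,\qquad\varphi_j(x)=f^{-n_j}(x_j).$$

\begin{lemma}\label{l.summable}
There is $\theta>0$ such that, if $x,y\in K_0$ and $d(x,y)<\theta$, then $d(\varphi_j(x),\varphi_j(y))\le\eta$ for all $j\ge0$.
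\end{lemma}

\begin{proof}
If the step from $L_j$ to $L_{j+1}$ is an application of $f$, then $\varphi_{j+1}=\varphi_j$. If it is a slide, then $x_{j+1}\in W^u_\eta(x_j)$, and \eqref{e.hyp} gives $d(\varphi_j(x),\varphi_{j+1}(x))\le\eta\lambda^{n_j}$. Therefore
$$\sum_{j\ge0}\ \sup_{x\in K_0}d(\varphi_j(x),\varphi_{j+1}(x))\le\frac{N\eta}{1-\lambda}.$$
So the continuous maps $\varphi_j$ converge uniformly on the compact set $K_0$. Hence they are uniformly equicontinuous.
\end{proof}

Closeness in $M$ alone is not enough, since a stable set returns arbitrarily close to itself. We need the two points to stay in the same local stable set.

\begin{lemma}\label{l.local}
If $x,y\in K_0$ and $d(x,y)<\theta$, then $\varphi_j(y)\in W^s_\eta(\varphi_j(x))$ for all $j\ge0$.
\end{lemma}

\begin{proof}
By Lemma \ref{l.summable} and \eqref{e.hyp}, the conclusion holds for a given $j$ as soon as $\varphi_j(y)\in W^s_c(\varphi_j(x))$. We argue by induction. The case $j=0$ holds because $K_0$ is a stable continuum and $2\eta<c$.

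Assume the conclusion for $j$. If the next step is an application of $f$, there is nothing to prove. So suppose that it is a slide, and put $n=n_j=n_{j+1}$. Since $x_{j+1}\in W^u_\eta(x_j)$, for $0\le i\le n$ we have
$$d\big(f^i(\varphi_{j+1}(x)),f^i(\varphi_j(x))\big)=d\big(f^{i-n}(x_{j+1}),f^{i-n}(x_j)\big)\le\eta.$$
The same holds for $y$. Together with the induction hypothesis, this gives
$$d\big(f^i(\varphi_{j+1}(x)),f^i(\varphi_{j+1}(y))\big)\le3\eta=c\qquad\mbox{ for }0\le i\le n.$$
For $i\ge n$ both points belong to $f^{i-n}(L_{j+1})$, which has diameter at most $2\eta$. Thus $\varphi_{j+1}(y)\in W^s_c(\varphi_{j+1}(x))$, and the induction is complete.
\end{proof}

We can now finish the proof of Proposition \ref{p.slides}. By Lemma \ref{l.local} and \eqref{e.hyp}, if $x,y\in K_0$ and $d(x,y)<\theta$, then
$$d(x_j,y_j)\le\eta\lambda^{n_j}.$$
Since $K_0$ is compact and connected, there is $m$ such that any two of its points are joined by a chain in $K_0$ with at most $m$ steps, each of length less than $\theta$. Hence
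$$\diam L_j\le m\eta\lambda^{n_j}\to0,$$
and in particular $\diam K_n\to0$. \qed

\begin{remark}\label{r.flows}
Lemma \ref{l.summable} is the step that separates diffeomorphisms from flows. For an Anosov flow, a slide from one strong stable leaf to another has a component along the orbits. The backward flow does not contract this component, so the series may diverge, and the Franks--Williams example shows that the conclusion of Theorem \ref{t.main} fails. In the setting of \cite{SV} the slides have a center component, which backward iteration expands near the repeller. This is why the argument does not apply there.
\end{remark}

\end{document}
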